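# Array Codes with Order-Optimal Symbol Locality and Availability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute constants, the trade-off between the rate, relative distance $\delta$, symbol locality $r$, and symbol availability $t$ of array codes. The rate of a long code is at most $\int_0^{1-\delta}(1-\theta^r)^t\,d\theta$, which for $\delta=0$ is the Tamo–Barg–Frolov bound. We show that this bound is tight in two senses, for all $r,t,\delta$ and over every finite field. It is attained within a constant factor at locality $r$, and it is attained in full at locality $O(r)$. In particular, the optimal rate for $\delta=0$ is $\Theta(t^{-1/r})$, and the locality needed for rate $1-\varepsilon$ is $\Theta(\log(t+1)/\varepsilon)$. For fixed $\delta>0$, the locality needed to come within $\varepsilon$ of the Singleton bound is $\Theta(\log(t/\varepsilon))$. All guarantees hold for every stored symbol.

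## I. Introduction

A distributed storage system spreads an encoded file over many nodes. The code should have high rate and large minimum distance. It should also have small *locality*, so that a lost piece of data can be rebuilt from $r$ other nodes [2], [3]. For data in high demand it should have large *availability*, so that this can be done from $t$ disjoint sets of nodes [4].

The basic question is how much rate these requirements cost. Tamo, Barg, and Frolov [5] proved that the rate is at most
$$\prod_{j=1}^t\frac{jr}{jr+1},\tag{1}$$
which has order $t^{-1/r}$. The known constructions are far from (1) when $t$ is large. For fixed $r$ their rate is $t^{-1+o(1)}$. At constant rate their locality is superpolynomial in $\log t$, whereas (1) asks only for $r=\Omega(\log t)$.

In an array code each node holds a column of symbols. Silberstein, Etzion, and Schwartz [1] observed that there are then two notions of locality and availability: one for rebuilding a whole node, and one for rebuilding a single symbol, such as an unreadable sector. They built codes from subspaces in which the two notions differ. They asked for bounds on symbol locality and availability, and for codes attaining them.

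We answer this question up to absolute constants. For symbols, (1) turns out to have the correct order throughout its range, and so does its natural extension to codes with large minimum distance.

### A. Our Contribution

Let $R(r,t,\delta)$ be the best asymptotic rate of array codes with symbol locality $r$, symbol availability $t$, and relative distance $\delta$ (Definition 3). Put
$$\Phi(r,t,\delta)\triangleq\int_0^{1-\delta}(1-\theta^r)^t\,d\theta .$$
Our main result, Theorem 5, gives an absolute constant $c_0$ such that, for all $r,t\ge1$ and $0\le\delta<1$,
$$\frac{\Phi(r,t,\delta)}{200}\;\le\; R(r,t,\delta)\;\le\;\Phi(r,t,\delta)\;\le\; R(c_0r,t,\delta).$$
The first inequality matters at low rate. The last matters near rate one and near the Singleton bound. Table I lists some consequences.

We give four constructions.

- Construction 1 uses a spread of subspaces. It approaches the Singleton bound with logarithmic symbol locality and quasi-polynomial column height.
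- Construction 2 repeatedly doubles the locality while nearly squaring the availability. It proves the first inequality.
- Constructions 3 and 4 prove the last inequality, at low and at high rate respectively.

**Table I.** Optimal parameters for $t\ge2$.

| Quantity | Symbol recovery (this paper) | Node recovery |
|---|---|---|
| Rate at locality $r\ge2$ | $\Theta(t^{-1/r})$ | $O(t^{-1/(r-1)}\log t)$, by [12] and Theorem 2 |
| Locality at rate $1-\varepsilon$, $\varepsilon\le\frac12$ | $\Theta((\log t)/\varepsilon)$ | at most $2^{O(\sqrt{\log t\log\log t})}$ for fixed $\varepsilon$ [10] |
| Locality at rate $1-\delta-\varepsilon$, fixed $\delta>0$, small $\varepsilon$ | $\Theta(\log(t/\varepsilon))$ | $\Omega(1/\varepsilon)$ [2], [3] |
| Redundant nodes, large length $n$, any locality | $\Theta(t\log t)$ | $\Omega(\sqrt n)$ for scalar linear codes [15] |

We do not find the exact constants, and the columns of our codes are tall. The optimal rate for *node* availability remains open.

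### B. Related Constructions

- **Codes with availability.** Wang, Zhang, and Liu [6] achieve rate $r/(r+t)$ for all $r$ and $t$. The bound (1) has been improved for special classes of scalar codes [7], [8]. The codes whose symbol availability is computed in [1] have symbol locality one or are simplex codes.

- **Locally correctable codes.** The bound (1) is a relative of the Katz–Trevisan bound [9]. Lifted codes [11], lifted multiplicity codes [16], and the codes of [10] combine high rate with large node availability. Like lifted codes, Construction 1 imposes checks on cosets of subspaces. Theorem 2 is a length-independent form of an argument of Dvir, Gopi, Gu, and Wigderson [12], included for comparison.

- **PIR array codes and coded caching.** PIR array codes [13], [14] provide disjoint recovery sets for information symbols only. The idea that one sum can serve many requests, because each requester can cancel the unwanted terms, appears in [14] and in the caching scheme of Maddah-Ali and Niesen [17]. Lemmas 3 and 4 build on this idea. The product form of Lemma 4 is reminiscent of the cube scheme of [18].

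- **Regenerating codes and distance amplification.** Placing copies of a short code on many sets of nodes, or in all arrangements, is a device of [19], [20], [22]. Obtaining distance by passing to a subcode follows the precoding method of [21]. The checks in Construction 4 were suggested by the indexing of the Ye–Barg codes [23].

### C. Paper Organization

Section II gives definitions and two elementary lemmas. Section III contains the upper bounds, the constructions, and the main theorem. Section IV lists open problems.

## II. Preliminaries

Fix a finite field $\mathbb F_q$, and write $[n]=\{1,\dots,n\}$. Throughout, $\gamma\triangleq1-\delta$.

**Definition 1.** A $[b\times n,M,d]$ *array code* is an $M$-dimensional linear space of $b\times n$ matrices in which the least number of nonzero columns of a nonzero codeword is $d$. Columns are called *nodes* and entries are called *symbols*. The *rate* is $M/(bn)$.

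As in [1], we view each symbol as a linear functional on the code, and associate with node $j$ the subspace $V_j$ spanned by its symbols. For $A\subseteq[n]$ let $V_A=\sum_{j\in A}V_j$ and $\operatorname{rank}(A)=\dim V_A$.

**Definition 2.** A nonempty set $A\subseteq[n]\setminus\{j\}$ is a *recovery set* for a symbol of node $j$ if that symbol lies in $V_A$. It is a recovery set for the node if $V_j\subseteq V_A$. A code has *symbol locality $r$ and symbol availability $t$* if every symbol has $t$ pairwise disjoint recovery sets of size at most $r$. Node locality and node availability are defined in the same way.

**Definition 3.** $R(r,t,\delta)$ is the supremum of the limiting rates of sequences of array codes over $\mathbb F_q$ with $n\to\infty$, $d\ge\delta n$, symbol locality $r$, and symbol availability $t$. The column height $b$ is unrestricted.

We use three simple observations.

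1. Recovery sets remain valid in every subcode.
2. Imposing $m$ linear constraints lowers each $\operatorname{rank}(A)$ by at most $m$.
3. A code over a finite extension $\mathbb F$ of $\mathbb F_q$ becomes a code over $\mathbb F_q$ when each symbol is expanded in a basis, inside its own node. This preserves the rate, the distance, and the recovery sets.

By the last observation, we may construct our codes over an extension $\mathbb F$ that is as large as needed.

**Lemma 1.** For all $r,t\ge1$ and $0\le\delta<1$,
$$(t+1)^{-2/r}\le\Phi(r,t,0)=\prod_{j=1}^t\frac{jr}{jr+1}\le(t+1)^{-1/r},\tag{2}$$
$$\frac{\gamma\min\{1,t\gamma^r\}}{2(r+1)}\le\gamma-\Phi(r,t,\delta)\le\frac{t\gamma^{r+1}}{r+1}.\tag{3}$$

*Proof.* Integration by parts gives $\Phi(r,t,0)=\frac{tr}{tr+1}\Phi(r,t-1,0)$, and hence the product formula. The inequalities in (2) follow by multiplying
$$1+\tfrac1j\le\bigl(1+\tfrac1{jr}\bigr)^r\le e^{1/j}\le\bigl(1+\tfrac1j\bigr)^2$$
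over $j\in[t]$. For $0\le\theta\le\gamma$, concavity of $1-e^{-y}$ gives
$$t\theta^r\ge1-(1-\theta^r)^t\ge1-e^{-t\theta^r}\ge(\theta/\gamma)^r\bigl(1-e^{-t\gamma^r}\bigr).$$
Integrating, and using $1-e^{-y}\ge\frac12\min\{1,y\}$, gives (3). ∎

**Lemma 2.** Let $|\mathbb F|\ge2^n$. Suppose a code over $\mathbb F$ has $\operatorname{rank}(A)\ge M'$ for every set $A$ of $a$ nodes. Then it has a subcode of dimension $M'$ and minimum distance at least $n-a+1$.

*Proof.* The space $N_A$ of codewords vanishing on $A$ has codimension at least $M'$. Suppose a subspace $W$ has dimension less than $M'$ and meets every $N_A$ trivially. The spaces $W+N_A$ are fewer than $|\mathbb F|$ proper subspaces, so some codeword lies outside all of them. Adding it to $W$ keeps all the intersections trivial. Start from $W=0$ and repeat. ∎

## III. A Shared-Check Approach to Availability

### A. Upper Bounds

The first bound uses the random ordering argument of [5].

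**Theorem 1.** Every array code with symbol locality $r$ and symbol availability $t$ has rate at most $\Phi(r,t,0)$. Moreover, $R(r,t,\delta)\le\Phi(r,t,\delta)$.

*Proof.* Give the nodes independent uniform arrival times in $[0,1]$. Then $M$ is the sum of the increases in rank caused by the arrivals.

Suppose a node arrives at time $\theta$. The increase it causes is at most the number of its symbols for which no recovery set has fully arrived. This number has expectation at most $b(1-\theta^r)^t$. The increase is zero if $n-d+1$ nodes have already arrived. Hence
$$\frac M{bn}\le\int_0^1\min\bigl\{(1-\theta^r)^t,\ \Pr[\mathrm{Bin}(n-1,\theta)\le n-d]\bigr\}\,d\theta .$$
This gives the first claim. If $d\ge\delta n$ and $n\to\infty$, the probability tends to zero for every $\theta>\gamma$. Dominated convergence gives the second claim. ∎

For node recovery the exponent $1/r$ cannot be achieved.

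**Theorem 2** (after [12]). An array code with node locality $r\ge2$ and node availability $t\ge2$ has rate at most $\lceil6\ln t\rceil\,t^{-1/(r-1)}+3/t$.

*Proof.* We maintain a set $A$ of nodes and a partition of $[n]$ into classes. Each class has a root $v$ such that $V_w\subseteq V_v+V_A$ for all $w$ in the class. Initially $A$ is empty and the classes are singletons. In each round, every node is added to $A$ independently with probability $t^{-1/(r-1)}$.

Consider a class of size at most $t/2$, with root $v$. At least $t/2$ recovery sets of $v$ avoid the class. Mark one node in each of them. With probability at least $1-(1-1/t)^{t/2}>1/3$, all the unmarked nodes of one such set are added to $A$. Then $V_v\subseteq V_u+V_A$ for a node $u$ in another class, and we draw an arrow to that class.

The cycles formed by the arrows are disjoint and have length at least two. Delete one arrow from each cycle. At least half of the arrows remain, and they form a forest. Merge the classes in each tree, keeping the root of the class with no outgoing arrow.

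At most $2n/t$ classes are larger than $t/2$. Thus the number $N$ of classes drops in expectation by at least $(N-2n/t)/6$. After $\lceil6\ln t\rceil$ rounds, $\mathbb E N\le3n/t$. Taking expectations in $M\le b(|A|+N)$ proves the claim. ∎

### B. Codes from Spreads

All our constructions begin with a collection of independent vectors, called *items*. Each stored symbol is a linear function of one item, so it suffices to recover items. The symbols of a Reed–Solomon encoding of an item are called its *shares*.

A recovery set will hold nothing of the desired item. It will instead determine almost all members of a large family of items containing the desired one. A few checks on the family then supply the rest. By symmetry, the same checks serve every member of the family.

**Lemma 3.** Let a group $\Gamma$ act freely on the right on a finite set $\Pi$, let $\Gamma_0\subseteq\Gamma$, and let $|\mathbb F|\ge|\Gamma|$. Consider items $x_\pi\in\mathbb F^k$, $\pi\in\Pi$. There are $k|\Pi|\,|\Gamma_0|/|\Gamma|$ linear constraints, each involving one orbit, under which every $x_\pi$ is a linear function of $(x_{\pi g})_{g\in\Gamma\setminus\Gamma_0}$.

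*Proof.* Order each orbit arbitrarily. In each of the $k$ coordinates, require the items of the orbit to form a word of a Reed–Solomon code of length $|\Gamma|$ and redundancy $|\Gamma_0|$. This code corrects any $|\Gamma_0|$ erasures, and in particular those at $\pi\Gamma_0$. ∎

**Construction 1.** Fix integers $1\le\ell<K$ and a prime power $L$. Let $G=\mathbb F_L^m$, and let $U_1,\dots,U_t$ be distinct one-dimensional $\mathbb F_L$-subspaces of $G$, that is, distinct members of a Desarguesian spread. The nodes are the pairs in $[K]\times G$.

For each $w\in G^K$ take an item $x_w\in\mathbb F^{K-\ell}$, encode it into $K$ shares, and store share $z$ in node $(z,w_z)$. For each $a\in[t]$, apply Lemma 3 to the translation group $\Gamma=U_a^K$, with $\Gamma_0$ the set of vectors having more than $\ell$ zero entries.

**Theorem 3.** Let $0<\delta<1$, $0<\varepsilon<1-\delta$, and $t\ge1$. Put $\ell=\lceil4\ln(2t/\varepsilon)\rceil$. There is an array code over $\mathbb F_q$ with rate at least $1-\delta-\varepsilon$, distance $d\ge\delta n$, symbol availability $t$, and symbol locality at most $102\,\ell/\delta^2$. It has $n=O(t\ell/\delta^3)$ and $b\le n^{3\ell/\delta}$.

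*Proof.* Take $K=\lceil2\ell/\delta\rceil\le3\ell/\delta$, a power of two $L\in[17/\delta,34/\delta)$, and the least $m$ with $L^{m-1}\ge t$. Then $n=KL^m\le KL^2t$. The field $\mathbb F=\mathbb F_{q^n}$ is large enough for Lemmas 2 and 3. Over $\mathbb F_q$ the column height is $nL^{m(K-1)}\le n^K$.

For an item $x_w$, consider the sets
$$\{(z,w_z+u):z\in[K],\ u\in U_a\setminus\{0\}\},\qquad a\in[t].$$
They are pairwise disjoint, have size $K(L-1)\le102\,\ell/\delta^2$, and avoid the nodes storing $x_w$. For $g\in U_a^K\setminus\Gamma_0$, the $a$th set holds at least $K-\ell$ shares of $x_{w+g}$, and so determines that item. By Lemma 3 it determines $x_w$. The cost of each application of the lemma is governed by
$$\frac{|\Gamma_0|}{|\Gamma|}\le\binom K\ell L^{-\ell}\le\Bigl(\frac{3e}{17}\Bigr)^{\ell}\le2^{-\ell}.$$

Now let $A$ be any set of $\lceil\gamma n\rceil$ nodes, and let $X$ be the number of shares of a random item that lie in $A$. Before the constraints are imposed, $\operatorname{rank}(A)=|G|^K\,\mathbb E\min\{X,K-\ell\}$.

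The variable $X$ is a sum of $K$ independent indicators and has mean at least $\gamma K$. For a lower bound we may decrease their probabilities until the mean equals $\gamma K$. Since $\ell\le\delta K/2$, Chernoff's inequality gives $\Pr[K-X<\ell]\le e^{-\delta K/8}\le e^{-\ell/4}$. Thus $\mathbb E\min\{X,K-\ell\}\ge K(\gamma-e^{-\ell/4})$.

There are $K|G|^K$ symbols over $\mathbb F$. After the constraints are imposed,
$$\frac{\operatorname{rank}(A)}{K|G|^K}\ge\gamma-e^{-\ell/4}-t2^{-\ell}\ge\gamma-\varepsilon .$$
Lemma 2 completes the proof. ∎

### C. Codes from Permutations

To obtain bounds that are uniform in all parameters, we replace translations by permutations. Let $P$ be a set of $n$ *positions*. A *layout* is a bijection $\pi:P\to[n]$, and we take one item $x_\pi$ for each of the $n!$ layouts. Every group of permutations of $P$ acts freely on the layouts by composition.

**Definition 4.** A set $E\subseteq P$ is a *key* if, for every layout $\pi$, the item $x_\pi$ is a linear function of the contents of the nodes $\pi(E)$.

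Keys remain keys when constraints are added. Each construction below uses a number of positions that does not depend on $n$. A position that has not yet been used is called *fresh*.

In rank computations, $A$ is an arbitrary set of $\lfloor\gamma n\rfloor$ nodes and $\pi$ is a uniform layout. The joint law of the events $\pi(p)\in A$, over the positions $p$ in use, is the same for all such $A$. As $n\to\infty$ it tends to that of independent events of probability $\gamma$.

**Example 1.** Store a scalar item $x_\pi$ in each node of $\pi(S)$, where $|S|=t+1$. Every singleton in $S$ is a key, and Lemma 2 gives limiting rate $(1-\delta^{t+1})/(t+1)=\Phi(1,t,\delta)$. Storing instead a word of the $[r+1,r]$ parity code on $r+1$ positions gives $\gamma-\gamma^{r+1}/(r+1)=\Phi(r,1,\delta)$. Thus Theorem 1 is exact when $r=1$ or $t=1$.

The next lemma builds a new key from families of old ones. The sizes add, while the cost is the reciprocal of a product.

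**Lemma 4.** Suppose the items are scalars. For $i\in[h]$, let $\mathcal E_i$ be a family of $u_i$ keys of size $r_i$, and suppose all these keys are pairwise disjoint. Then any set of $r_1+\dots+r_h$ fresh positions can be made a key by imposing $n!/\prod_i(u_i+1)$ constraints.

*Proof.* Split the fresh set into sets $F_i$ of size $r_i$. Let $g_i$ be a permutation of order $u_i+1$ that cyclically shifts the sets in $\mathcal E_i\cup\{F_i\}$ and fixes all other positions. These permutations generate $\Gamma\cong\prod_i\mathbb Z_{u_i+1}$.

If $g\in\Gamma$ is not the identity, then $g(E)=F_i$ for some $i$ and some $E\in\mathcal E_i$. Therefore $x_{\pi g}$ is determined by the nodes $\pi g(E)=\pi(F_i)$. Apply Lemma 3 with $\Gamma_0$ consisting of the identity. ∎

**Construction 2.** Fix integers $r,v\ge1$, and put $u=16v$ and $J=\lfloor\log_2r\rfloor$. For $0\le j\le J$ let
$$r_j=\lfloor r/2^{J-j}\rfloor,\qquad T_j=u^{r_j}\,2^{\,j+4-2^{j+2}}.$$
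Then $r_0=1$, $r_J=r$, and $r_{j+1}=2r_j+\beta_j$ with $\beta_j\in\{0,1\}$. Since $r_j\ge2^j$, each $T_j$ is an integer and $T_j\ge v^{r_j}$. Also $T_0=u$.

Take a set $S$ of $3u$ positions, and store the scalar item $x_\pi$ in each node of $\pi(S)$. The keys of stage $0$ are $2u$ singletons of $S$. The other $u$ singletons of $S$ form a reserve.

For $j<J$, split the $2T_j$ keys of stage $j$ into two equal families. If $\beta_j=1$, add the reserve as a third family. Apply Lemma 4 to these families $2T_{j+1}$ times, each time with new fresh positions. The resulting keys, of size $r_{j+1}$, form stage $j+1$.

**Theorem 4.** For all $r,t\ge1$ and $0\le\delta<1$,
$$R(r,t,\delta)\ge\tfrac1{200}\min\{1-\delta,\ t^{-1/r}\}.$$

*Proof.* Let $\mu$ be this minimum, and use Construction 2 with $v=\lceil1/\mu\rceil\le2/\mu$. The last stage has $2T_J\ge2t$ disjoint keys of size $r$. At most one of them contains the position of a given stored copy. Hence every symbol has $t$ disjoint recovery sets of size $r$.

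Since $T_{j+1}=2^{-j-3}T_j^2u^{\beta_j}$, the total number of constraints is at most
$$\sum_{j<J}\frac{2T_{j+1}\,n!}{T_j^2u^{\beta_j}}=n!\sum_{j<J}2^{-j-2}<\frac{n!}2 .$$
Before they are imposed, $\operatorname{rank}(A)/n!$ tends to $1-(1-\gamma)^{48v}\ge1-e^{-48}$. So $\operatorname{rank}(A)\ge0.49\,n!$ afterwards, for large $n$. There are $48v\cdot n!$ symbols, and Lemma 2 gives rate at least $0.49\mu/96>\mu/200$. ∎

### D. Codes Close to the Singleton Bound

We now match the small gap in (3), at the price of a constant factor in the locality. We first treat small $\gamma$.

**Construction 3.** Fix integers $k,\omega\ge1$ and disjoint sets $S_1,\dots,S_{2k}$ of $\omega$ positions each. Encode the item $x_\pi\in\mathbb F^k$ into $2k\omega$ shares indexed by these positions, and store share $p$ in node $\pi(p)$.

For each $a\in[t]$ take a fresh set $E_a=\{p_{a,1},\dots,p_{a,2k}\}$. Apply Lemma 3 to $\Gamma=\mathbb Z_{\omega+1}^{2k}$, whose $z$th factor cyclically shifts $S_z\cup\{p_{a,z}\}$. Here $\Gamma_0$ consists of the elements with more than $k$ trivial components.

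**Lemma 5.** Let $\rho\ge4$ be an integer and let $0<\gamma\le2^{-8}$. Then $R(32\rho,t,1-\gamma)\ge\gamma-t\gamma^{\rho+1}/\rho$.

*Proof.* Use Construction 3 with $k=16\rho$ and $\omega=\lceil\gamma^{-1/2}\rceil\le\frac{17}{16}\gamma^{-1/2}$. If the $z$th component of $g$ is nontrivial, then node $\pi(p_{a,z})$ stores a share of $x_{\pi g}$. For $g\notin\Gamma_0$, the nodes $\pi(E_a)$ therefore hold at least $k$ shares of $x_{\pi g}$. By Lemma 3, the sets $E_a$ are keys. They are disjoint, have size $32\rho$, and avoid the storage positions. Also,
$$|\Gamma_0|/|\Gamma|\le(4/\omega)^k\le(4\sqrt\gamma)^k.$$

The number of shares of a random item in $A$ tends in law to $X\sim\mathrm{Bin}(2k\omega,\gamma)$, with mean $\nu=2k\omega\gamma$. We have
$$\nu-\mathbb E\min\{X,k\}\le\mathbb E\binom X{k+1}\le\frac{\nu^{k+1}}{(k+1)!}\le\nu(2e\omega\gamma)^k\le\nu(6\sqrt\gamma)^k .$$
Subtract the constraints and divide by the $2k\omega\cdot n!$ symbols. Lemma 2 gives limiting rate at least
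$$\gamma-\gamma(6\sqrt\gamma)^k-t(4\sqrt\gamma)^k\ge\gamma-2t\gamma^{2\rho},$$
because $6\sqrt\gamma\le\gamma^{1/8}$. The claim follows from $2\rho\gamma^{\rho-1}\le1$. ∎

When $\delta$ is small, the locality in Theorem 3 grows as $\delta^{-2}$, whereas we need $\delta^{-1}$. The next construction stores each item in a single node, and makes its shares available through checks common to many nodes. The constraints of Lemma 3 then lie inside single nodes, where they only shorten the columns.

**Construction 4.** Fix integers $k,s,t\ge1$ with $\eta\triangleq t2^{-k}\le1/2$. Take a position $0$ and $4k$ blocks of positions $B_z=\{(z,i):i\in[s]\}$, $z\in[4k]$. Let $\tau_{z,i}$ be the transposition of $0$ and $(z,i)$.

1. The item $x_\pi$ consists of $s$ vectors $x_{\pi,1},\dots,x_{\pi,s}\in\mathbb F^{2k}$, and it belongs to node $\pi(0)$. Each node thus has $b_0=2ks(n-1)!$ item coordinates. Let $y_{\pi,i,z}$, $z\in[4k]$, be the shares of $x_{\pi,i}$ in a $[4k,2k]$ Reed–Solomon code.

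2. Take vectors $\bar h_1,\dots,\bar h_{4k}\in\mathbb F^k$, any $k$ of which are independent, and nonzero scalars $c_{\sigma,z,i}$. For every layout $\sigma$ impose the $k$ checks
$$\sum_{z\in[4k]}\sum_{i\in[s]}c_{\sigma,z,i}\;y_{\sigma\tau_{z,i},\,i,\,z}\;\bar h_z=\bar0.\tag{4}$$
The share in term $(z,i)$ belongs to node $\sigma\tau_{z,i}(0)=\sigma(z,i)$.

3. For each $a\in[t]$, take $21$ fresh blocks of size $s$ for every $z\in[4k]$. Let $E_a$ be their union, so that $|E_a|=84ks$. Apply Lemma 3 to $\Gamma=\mathbb Z_{22}^{4k}$, whose $z$th factor cyclically shifts $B_z$ and its $21$ fresh blocks. Here $\Gamma_0$ consists of the elements with at least $k$ trivial components, so
$$|\Gamma_0|/|\Gamma|\le\tbinom{4k}k22^{-k}\le(4e/22)^k\le2^{-k}.$$

4. The groups in step 3 fix position $0$. Each constraint of that step therefore involves one node, and each node receives at most $\eta b_0$ constraints. Add arbitrary constraints within each node until its space of allowed contents has dimension exactly $b=\lceil(1-\eta)b_0\rceil$. The node stores $b$ of its item coordinates that determine the others on this space.

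**Lemma 6.** The code of Construction 4 has symbol locality $84ks$, symbol availability $t$, and dimension at least $nb-k\cdot n!$. Its rate is at least $1-1/s$.

*Proof.* We first show that $B_Z=\bigcup_{z\in Z}B_z$ is a key whenever $|Z|>3k$. Fix $\pi$, $i\in[s]$, and $z\in Z$, and put $\sigma=\pi\tau_{z,i}$. Fewer than $k$ indices lie outside $Z$. Hence some linear functional equals $1$ on $\bar h_z$ and vanishes on $\bar h_{z'}$ for all $z'\notin Z$.

Apply this functional to (4). Term $(z,i)$ becomes a nonzero multiple of $y_{\pi,i,z}$. Every other surviving term $(z',i')$ belongs to the node $\sigma(z',i')=\pi(z',i')$, which lies in $\pi(B_Z)$. So these nodes determine $y_{\pi,i,z}$ for all $z\in Z$ and $i\in[s]$, and hence they determine $x_\pi$.

Now fix $a\in[t]$ and $g\in\Gamma\setminus\Gamma_0$. Let $Z$ be the set of nontrivial components of $g$. Then $|Z|>3k$ and $g(B_Z)\subseteq E_a$, so the nodes $\pi(E_a)$ determine $x_{\pi g}$. By Lemma 3, $E_a$ is a key. The sets $E_a$ are disjoint and avoid position $0$, which gives the locality and availability.

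There are $k\cdot n!$ checks in (4), and $nb\ge ks\cdot n!$. This gives the dimension and the rate. ∎

**Lemma 7.** Let $\rho\ge4$ be an integer, let $2^{-8}<\gamma<1$, and suppose $t\gamma^\rho\le1/4$. Then $R(3234\rho,t,1-\gamma)\ge\gamma-t\gamma^{\rho+1}/\rho$.

*Proof.* Put $\lambda=\log_2(1/\gamma)<8$ and $\xi=\lambda\rho\ge2$. Use Construction 4 with
$$s=\lceil3/\lambda\rceil,\qquad k=\lceil3\xi\rceil\le3.5\,\xi.$$
Then $\gamma^s\le1/8$ and $\eta\le t\gamma^\rho\le1/4$. The locality is $84ks\le294(3+\lambda)\rho\le3234\rho$.

Let $\bar A$ be the complement of $A$. Let $H_{\bar A}$ be the matrix of the checks (4), restricted to the $|\bar A|b_0$ item coordinates in $\bar A$. Call a layout $\sigma$ *good* if at least $k$ of the sets $\sigma(B_1),\dots,\sigma(B_{2k})$ meet $\bar A$. Otherwise more than $k$ of these sets lie inside $A$. The fraction $p_n$ of layouts that are not good therefore satisfies
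$$\limsup_{n\to\infty}p_n\le4^k\gamma^{sk}\le2^{-k}.$$

We claim that the nonzero scalars in (4) can be chosen so that, for all $A$,
$$\operatorname{rank}H_{\bar A}\ge k(1-p_n)\,n!.\tag{5}$$
Treat the scalars as indeterminates. Temporarily set $c_{\sigma,z,i}=1$ for $z\le2k$, and $c_{\sigma,z,i}=0$ otherwise. Use the first $2k$ shares of each $x_{\pi,i}$ as its coordinates. The coordinate $y_{\pi,i,z}$ then occurs only in the checks of $\sigma=\pi\tau_{z,i}$, so $H_{\bar A}$ is block diagonal, with one block for each $\sigma$. The block of a good layout has at least $k$ distinct vectors $\bar h_z$ among its columns, and so has rank $k$.

Thus, for each $A$, some minor of the size required in (5) is a nonzero polynomial in the scalars. Multiply these minors over all $A$, and multiply also by all the indeterminates. The product is nonzero at some point over a sufficiently large finite extension. This proves the claim.

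The codewords vanishing on $A$ embed in the kernel of $H_{\bar A}$. By Lemma 6 and (5),
$$\begin{aligned}\operatorname{rank}(A)&\ge(nb-k\cdot n!)-\bigl(|\bar A|b_0-k(1-p_n)n!\bigr)\\&=|A|b-|\bar A|(b_0-b)-kp_n\,n!.\end{aligned}$$
We have $b_0-b\le2\eta b$ and $nb\ge ks\cdot n!$. Lemma 2 therefore gives limiting rate at least
$$\gamma-2(1-\gamma)\eta-\frac{2^{-k}}s\ge\gamma-3\lambda t2^{-k},$$
where we used $1-\gamma\le\lambda$ and $1/s\le\lambda/3$. Finally, $3\xi\le2^{7\xi/4}$ for $\xi\ge2$, so
$$3\lambda2^{-k}\le\frac{3\xi\,2^{-3\xi}}\rho\le\frac{\gamma^{5\rho/4}}\rho\le\frac{\gamma^{\rho+1}}\rho .$$
This completes the proof. ∎

### E. The Optimal Trade-off

**Theorem 5.** Let $c_0=13000$. Over every finite field, for all $r,t\ge1$ and $0\le\delta<1$,
$$\frac{\Phi(r,t,\delta)}{200}\le R(r,t,\delta)\le\Phi(r,t,\delta)\le R(c_0r,t,\delta).$$

*Proof.* By (2), $\Phi(r,t,\delta)\le\min\{\gamma,t^{-1/r}\}$. The first two inequalities thus follow from Theorems 4 and 1.

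For the third, put $\gamma_1=(t+1)^{-1/(2r)}$ and $\gamma'=\min\{\gamma,\gamma_1\}$. Then $t\gamma'^{4r}\le t/(t+1)^2\le1/4$. Apply Lemma 5 or Lemma 7 to $\gamma'$, with $\rho=4r$. Since $1-\gamma'\ge\delta$, we obtain
$$R(c_0r,t,\delta)\ge\gamma'\Bigl(1-\frac{t\gamma'^{4r}}{4r}\Bigr).\tag{6}$$

Suppose $\gamma'=\gamma$. Then $t\gamma^{4r}\le\min\{1,t\gamma^r\}$ and $4r\ge2(r+1)$. By (3), the right side of (6) is at least $\Phi(r,t,\delta)$.

Suppose $\gamma'=\gamma_1$. Since $\gamma_1\le2^{-1/(2r)}\le1-\frac1{4r}$, the right side of (6) is at least $\gamma_1^2=(t+1)^{-1/r}$. By (2), this is again at least $\Phi(r,t,\delta)$. ∎

**Corollary 1.** Let $0<R_0<1$ and $t\ge1$. The least $r$ with $R(r,t,0)\ge R_0$ is
$$\Theta\Bigl(1+\frac{\log(t+1)}{\log(1/R_0)}\Bigr),$$
with absolute implied constants.

*Proof.* Combine Theorem 5 with (2). ∎

**Corollary 2.** Fix $0<\delta<1$, and let $0<\varepsilon\le\gamma/2$. The least $r$ with $R(r,t,\delta)\ge1-\delta-\varepsilon$ is $\Theta(\log(t/\varepsilon))$, with implied constants depending only on $\delta$.

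*Proof.* By (3) and Theorem 5, locality $c_0\lceil\log(t/\varepsilon)/\log(1/\gamma)\rceil$ suffices. Conversely, suppose $\Phi(r,t,\delta)\ge\gamma-\varepsilon$. Then $(t+1)^{-1/r}\ge\gamma/2$, so $r=\Omega(\log(t+1))$. Also
$$\varepsilon\ge\gamma-\Phi(r,1,\delta)=\frac{\gamma^{r+1}}{r+1}\ge(\gamma/2)^{r+1},$$
so $r=\Omega(\log(1/\varepsilon))$. ∎

In contrast, node locality $r$ limits the asymptotic rate to $\gamma r/(r+1)$ [2], [3], and so requires $r=\Omega(1/\varepsilon)$.

**Corollary 3.** Let $t\ge2$ and $n\ge89t\lceil\log_22t\rceil$. Among array codes of length $n$ with symbol availability $t$ and unrestricted locality, the infimum of the redundancy $n-M/b$ is $\Theta(t\log t)$.

*Proof.* Use Construction 4 with $k=\lceil\log_22t\rceil$ and $s=\lfloor n/(89kt)\rfloor$. It needs $1+4ks+84kst\le n$ positions. By Lemma 6, its redundancy is at most $n/s\le178kt$.

Conversely, in any such code each symbol has at least $t/2$ disjoint recovery sets of size at most $2n/t$. By Theorem 1 and (2), the rate is at most $e^{-y}$, where $y=t\ln(1+t/2)/(2n)\le1$. The redundancy is thus at least $ny/2=\frac t4\ln(1+t/2)$. ∎

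## IV. Conclusion

The integral $\Phi(r,t,\delta)$ describes the cost of symbol locality and availability in array codes, up to a constant factor in either the rate or the locality. For every fixed $r\ge2$, Theorems 2 and 4 show that symbol recovery permits a rate larger than node recovery by a power of $t$. Any improvement of the order of (1) for array codes must therefore use the fact that the symbols of a node share their recovery sets. Several questions remain.

1. We have not optimized the constants. At a fixed rate $R_0$, is the least symbol locality $(1+o(1))\log t/\log(1/R_0)$ as $t\to\infty$?
2. For fixed $\delta$ and $\varepsilon$, Theorem 3 has column height $t^{O(\log t)}$, and the other constructions have factorial height. Can logarithmic locality and constant rate be achieved with height polynomial in $t$?
3. Is there a fixed $r$ for which array codes with node locality $r$ and node availability $t$ have rate $t^{-1+\Omega(1)}$?
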